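# The minimum distance of projective toric codes from anti-blocking polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projective toric code $\mathsf{PC}_P$ of a polytope $P\subset\mathbb R^N$ evaluates sections at all rational points of the toric variety of $P$. Nardi bounded its minimum distance from below by a footprint count. We determine the exact value for simple anti-blocking polytopes: it is the least value of $\prod_i(q-m_i)$ over the lattice points $m\in P\cap[0,q-1]^N$ lying on no outer facet. We prove this for all such polytopes in $[0,(q+1)/2]^N$. We prove it throughout the injective range when $N\le3$, and for several large classes in every dimension. For smooth varieties of Picard number two, it holds for every ample divisor and every $q$.

*Keywords:* toric variety, algebraic geometric code, minimum distance, Serre's inequality.

&nbsp;

Nardi [10] attached to a lattice polytope $P$ a code $\mathsf{PC}_P$ on the $\mathbb F_q$-points of the toric variety $X_P$. Assuming that $P$ is simple and that its vertex determinants are prime to $q$, she computed the dimension and gave a lower bound on the minimum distance. The bound depends on a monomial order and an auxiliary polytope, and it can miss the true value by a factor $q^{N-1}$ (Section 6.1).

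Exact values are known for particular varieties. Serre [13] and Sørensen [14] treated projective spaces, whose whole weight hierarchy is now known [12]. Hirzebruch surfaces are settled in [9], and scrolls are studied in [4, 5]. The closest result to ours is due to Nardi and San-José [11]. Following the planar case [3], they found the maximum number of zeros of a form on $\mathbb P(1,w_1,\dots,w_N)$, proving a conjecture of [2].

All these varieties come from *anti-blocking* polytopes, which are cut out of the positive orthant by inequalities with nonnegative coefficients. In characteristic zero, this class describes the projective toric varieties that are equivariant compactifications of $\mathbb G_a^N$ [1]. Their Picard number is unbounded. Let $P^-$ be the set of lattice points of $P$ at which all these inequalities are strict. For simple anti-blocking $P$, we prove the formula
$$d(\mathsf{PC}_P)=\min\Big\{\prod_{i=1}^N(q-m_i)\;:\;m\in P^-\cap[0,q-1]^N\Big\}\tag{1}$$
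in every characteristic, in each of the following situations.

* $P\subset[0,(q+1)/2]^N$ (Th. 4.1).
* $P\subset[0,q]^N$, and either $N\le3$ or the normals satisfy one of two combinatorial conditions (Th. 4.1). This box is exactly the range in which evaluation is injective.
* $X_P$ is smooth of Picard number two, $P$ is a lattice polytope and $q$ is arbitrary (Th. 5.1).

Outside $[0,q]^N$ the formula can fail. Inside it, some cases with $N\ge4$ remain open (Section 6.3). We also show that the two theorems of [10] hold for every lattice polytope, and extend the bound to generalized Hamming weights (Prop. 1.1).

To prove (1), we must show that a section not vanishing on a boundary divisor gains enough weight there. For one divisor, we adapt the remainder argument that Geil [7] used for the second weight of Reed–Muller codes, ordering the variables by weight as in [11]. For several divisors, we use an induction in the Cox ring.

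## 1. Polytopes and their codes

### 1.1. The code

Our reference for toric varieties is [6]. Let $P\subset\mathbb R^N$ be a full-dimensional rational polytope, and let $L(P)$ be the $\mathbb F_q$-span of the monomials $x^m$ with $m\in P\cap\mathbb Z^N$. For a nonempty face $Q$, let $M_Q$ be the lattice of integer vectors parallel to $Q$, and put $T_Q=\operatorname{Hom}(M_Q,\mathbb F_q^*)$. Then $X_P(\mathbb F_q)$ is the disjoint union of the $T_Q$.

For $f\in L(P)$, let $f_Q$ be the sum of the terms of $f$ with exponent in $Q$. Fix a lattice point $m_Q\in Q$. The value of $f$ at $t\in T_Q$ is $(x^{-m_Q}f_Q)(t)$, or $0$ if $Q$ has no lattice point. The code $\mathsf{PC}_P$ is the image of this evaluation map, and $\operatorname{wt}(f)$ is the weight of the word of $f$.

Under the hypotheses of [10], this is the code described face by face in [10, §2], up to monomial equivalence. Allowing rational vertices covers, for instance, all degrees on $\mathbb P(1,w_1,\dots,w_N)$.

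### 1.2. Dimension and footprint for all lattice polytopes

Call two lattice points of $P$ *equivalent* if they lie in the relative interior of the same face and are congruent modulo $q-1$. Fix a total order on $\mathbb Z^N$ compatible with addition. Let $\operatorname{Red}(P)$ be the set of least elements of the classes. Write $d_r$ for the least support size of an $r$-dimensional subcode.

**Proposition 1.1.** *For every lattice polytope $P$, the monomials of $\operatorname{Red}(P)$ give a basis of $\mathsf{PC}_P$. If $P'$ is a lattice polytope with the same normal fan and $U=\{u\in\mathbb Z^N:u+P\subset P'\}$, then*
$$d_r(\mathsf{PC}_P)\ge\min_{S\subset\operatorname{Red}(P),\ \#S=r}\#\big((S+U)\cap\operatorname{Red}(P')\big).$$

*Proof.* Equivalent monomials give the same word. Given a nontrivial linear relation among the words of inequivalent monomials, take a minimal face $Q$ containing one of its exponents. On $T_Q$ we obtain a nontrivial relation among distinct characters, which is impossible.

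An $r$-dimensional subcode thus has a basis $f_1,\dots,f_r$ supported on $\operatorname{Red}(P)$, with distinct leading exponents forming a set $S$. Let $u\in U$, and let $Q,Q'$ be corresponding faces of $P,P'$. Then $(x^uf_i)_{Q'}$ is either $x^u(f_i)_Q$ or $0$. So the word of $x^uf_i$ vanishes outside the support of the subcode.

If the leading exponent of $x^uf_i$ lies in $\operatorname{Red}(P')$, it is unchanged when each monomial is replaced by the least equivalent one. We therefore get linearly independent words, one for each point of $(S+U)\cap\operatorname{Red}(P')$. ∎

For $r=1$ this is the footprint bound of [10], without its hypotheses.

### 1.3. Anti-blocking polytopes

An *anti-blocking polytope* is a bounded set
$$P=\{m\in\mathbb R_{\ge0}^N:\langle w_j,m\rangle\le b_j\text{ for }j\in K\},$$
where $w_j\in\mathbb N^N$ and the $b_j$ are positive integers. We assume that these inequalities define distinct facets, called the *outer facets*. The set $P^-$ consists of the lattice points of $P$ on no outer facet.

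For a vector $m$ of any length, write $|m|=\sum_im_i$ and $\pi(m)=\prod_i(q-m_i)$. Let $\delta_q(P)$ be the right-hand side of (1), and let $S_j=\{i:w_{j,i}>0\}$ be the support of $w_j$.

## 2. Weights in the Cox ring

For a polynomial $g$ in $n$ variables, let $\|g\|$ be the number of points of $\mathbb F_q^n$ where $g\neq0$.

Let $f\in\mathbb F_q[x_1,\dots,x_N]$. Let $K$ be any finite family of *constraints* $\langle w_j,m\rangle\le b_j$, with $w_j\in\mathbb N^N$ and $b_j\in\mathbb N$, satisfied by all exponents of $f$. For $J\subset K$, let $f_J$ be the sum of the terms of $f$ giving equality for all $j\in J$. We abbreviate $f_{\{j\}}$ to $f_j$, and put
$$\omega_K(f)=\sum_{J\subset K}\frac{\|f_J\|}{(q-1)^{\#J}}.$$

**Lemma 2.1.** *If $P$ is simple and anti-blocking, then $\operatorname{wt}(f)=\omega_K(f)$ for all $f\in L(P)$.*

*Proof.* Fix $J\subset K$ and $Z\subset\{1,\dots,N\}$. Let $Q$ be the intersection of the outer facets in $J$ with the facets $m_i=0$, $i\in Z$. At the points whose vanishing coordinates are exactly those in $Z$, we have $f_J=f_Q$. This is zero if $Q$ is empty.

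Since $P$ is simple, each nonempty face arises from exactly one pair $(J,Z)$, and $M_Q$ is a direct summand of corank $\#J$ in $\mathbb Z^{N-\#Z}$. The restriction map $(\mathbb F_q^*)^{N-\#Z}\to T_Q$ is therefore onto, with fibres of size $(q-1)^{\#J}$. Summing over $(J,Z)$ gives the result. ∎

**Corollary 2.2.** *For such $P$ we have $d(\mathsf{PC}_P)\le\delta_q(P)$. If $P\not\subset[0,q]^N$, evaluation is not injective.*

*Proof.* Let $m\in P^-\cap[0,q]^N$, and choose sets $A_i\subset\mathbb F_q$ of size $m_i$. All exponents of $f=\prod_i\prod_{c\in A_i}(x_i-c)$ lie in $P^-$, so $\operatorname{wt}(f)=\|f\|=\pi(m)$. This gives the bound. If $P\not\subset[0,q]^N$, some $qe_i$ lies in $P^-$, and the corresponding $f$ has weight zero. ∎

We record three rules. First, for $k\in K$,
$$\omega_K(f)=\omega_{K\setminus k}(f)+\frac{\omega_{K\setminus k}(f_k)}{q-1}.\tag{2}$$
In particular, deleting constraints does not increase $\omega$.

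Second, let the *homogenization* of $f=\sum c_mx^m$ be
$$F=\sum c_mx^m\prod_{j\in K}Y_j^{\,b_j-\langle w_j,m\rangle}.$$
Fix values of the $Y_j$, vanishing exactly for $j\in J$. Then $F$ becomes $f_J$, up to a nonzero factor and a rescaling of the $x_i$. Hence
$$\|F\|=(q-1)^{\#K}\omega_K(f).\tag{3}$$

Third, suppose that $f$ has degree $a$ in $x_1$, with leading coefficient $h(x_2,\dots,x_N)$. Counting roots in $x_1$, for $f$ and for $F$, gives
$$\|f\|\ge(q-a)\|h\|,\qquad\omega_K(f)\ge(q-a)\,\omega_K(h).\tag{4}$$
Here the constraints on $h$ have right-hand sides $b_j-aw_{j,1}$.

## 3. One outer facet

In this section, $x_1,\dots,x_n$ have integer weights $0<v_1\le\dots\le v_n$. We use the lexicographic order with $x_1>\dots>x_n$. Given $\mu\in\mathbb N^n$, call an index $l$ *removable* if $\mu_l>0$ and one of the following holds:

* $l$ is the last index with $\mu_l>0$;
* $n=2$, $l=1$ and $v_1<v_2$.

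**Proposition 3.1.** *Let $f$ be nonconstant, of degree at most $q$ in each variable. Let $g$ be its part of highest weighted degree, and let $\mu$ be the leading exponent of $g$. For every removable index $l$,*
$$\|f\|+\frac{\|g\|}{q-1}\ge\pi(\mu-e_l).$$

The proof takes three lemmas. Let $\rho(g)$ be the dimension of the ideal generated by $g$ in
$$R=\mathbb F_q[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q),$$
and put $\sigma(g)=\rho(g)+\|g\|/(q-1)$.

**Lemma 3.2.** *We have $\|f\|\ge\rho(g)$, and in particular $\|g\|\ge\rho(g)$. If $g$ has degree $a$ and leading coefficient $h$ in some variable, then $\rho(g)\ge(q-a)\rho(h)$, where $\rho(h)$ is computed in the other variables.*

*Proof.* Choose monomials $x^u$ such that the $x^ug$ form a basis of $gR$. Let $L$ be a nonzero linear combination of these monomials, and $L'$ its part of highest weighted degree. Then $L'g$ is nonzero in $R$, so it has a monomial with all exponents below $q$. Replacing $x_i^q$ by $x_i$ lowers the weighted degree. So this monomial survives in the reduction of $Lf$ modulo the $x_i^q-x_i$.

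The functions $x^uf$ are therefore linearly independent. They all vanish at the zeros of $f$, which proves the first claim.

For the second, say that the variable is $x_1$, and let the $L_sh$ form a basis of the ideal generated by $h$. The elements $x_1^iL_sg$ with $0\le i<q-a$ are independent in $R$, as one sees from the highest power of $x_1$ in a linear relation. ∎

**Lemma 3.3.** *If $\mu=ae_1$, then $\sigma(g)\ge(q-a+1)q^{n-1}$.*

*Proof.* We may assume that $g$ is monic in $x_1$, of degree $a$ with $1\le a\le q$. Write $x_1^q=gh+r$ with $\deg_{x_1}r<a$. The remainder is weighted homogeneous of degree $qv_1$. As $v_1$ is the least weight, its monomials have total degree at most $q$.

Suppose that $r=0$ in $R$. Then $r$ is a linear combination of $x_2^q,\dots,x_n^q$, so $gh=\ell^q$ for a linear form $\ell$ monic in $x_1$. Thus $g=\ell^a$ and $\|g\|=(q-1)q^{n-1}$. Since $\rho(g)\ge(q-a)q^{n-1}$, the claim follows.

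Otherwise $n\ge2$. Let $\kappa$ be the leading exponent of the image of $r$ in $R$. Every nonzero monomial of $R$ divisible by $x_1^a$ or $x^\kappa$ is the leading monomial of an element of $gR$. Therefore
$$\rho(g)\ge(q-a)q^{n-1}+E,\qquad E=(a-\kappa_1)\prod_{i\ge2}(q-\kappa_i).$$
We claim that $E\ge(a-1)q^{n-2}$. We use $|\kappa|\le q$ and the inequality $(q-s)(q-t)\ge q(q-s-t)$ for $s,t\ge0$.

* If $\kappa_1\ge1$, then $E\ge(a-\kappa_1)\kappa_1q^{n-2}\ge(a-1)q^{n-2}$.
* If $\kappa_1=0$ and $|\kappa|<q$, then $E\ge aq^{n-2}$.
* If $\kappa_1=0$ and $|\kappa|=q$, then $n\ge3$. Choosing $i$ with $0<\kappa_i<q$, we get $E\ge a(q-\kappa_i)\kappa_iq^{n-3}\ge a(q-1)q^{n-3}\ge(a-1)q^{n-2}$.

Hence $\rho(g)\ge(q-a+1)(q-1)q^{n-2}$. Lemma 3.2 gives $\sigma(g)\ge\frac q{q-1}\rho(g)$, which completes the proof. ∎

**Lemma 3.4.** *If $n=2$, $v_1<v_2$ and $\mu=(b,t)$ with $b,t\ge1$, then $\sigma(g)\ge\pi(b,t)+q-t$.*

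*Proof.* We may take $v_1,v_2$ coprime. Write
$$g=x_1^sx_2^t\sum_{i=0}^ec_i\,x_1^{v_2i}x_2^{v_1(e-i)},\qquad c_0c_e\ne0,\quad b=s+ev_2\le q.$$
The character $x_1^{v_2}x_2^{-v_1}$ takes each nonzero value $q-1$ times on $(\mathbb F_q^*)^2$. So $\|g\|/(q-1)\ge q-1-e$. If $s=0$, the line $x_1=0$ improves this to $q-e$. Lemma 3.2, applied in both orders, gives
$$\rho(g)\ge\max\{\pi(b,t),\ \pi(s,t+ev_1)\}.$$

If $t>e$, we are done. If $t\le e$, then $\pi(s,t+ev_1)=\pi(b,t)+eD$, where
$$D=(v_2-v_1)q-v_2t+v_1s\ \ge\ v_2(e-t)+v_1s\ \ge\ 0.$$
If $D\ge1$, we get $\sigma(g)\ge\pi(b,t)+q-1$, which suffices. If $D=0$, then $s=0$ and $t=e$, so $\|g\|/(q-1)\ge q-t$. ∎

*Proof of Prop. 3.1.* By Lemma 3.2, it suffices to show $\sigma(g)\ge\pi(\mu-e_l)$. Suppose that $l$ is the last index with $\mu_l>0$. Take leading coefficients successively in $x_1,\dots,x_{l-1}$, and call the result $h$. Lemma 3.2 and (4) give
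$$\sigma(g)\ge\sigma(h)\prod_{i<l}(q-\mu_i),$$
and Lemma 3.3 applies to $h\in\mathbb F_q[x_l,\dots,x_n]$. The remaining case is Lemma 3.4. ∎

## 4. Minimum distance

Call an index $i$ *long* if some $m\in P$ has $m_i>(q+1)/2$. We consider two conditions, both vacuous when no index is long.

* **(A)** The long indices can be totally ordered so that $w_{j,i}\le w_{j,i'}$ whenever $i$ precedes $i'$ and both lie in $S_j$.
* **(B)** Any two supports $S_j,S_k$ sharing a long index are nested, or both have at most two elements.

Condition (A) holds, for example, if all normals have entries in $\{0,1\}$. Condition (B) holds if each normal is strictly positive or a coordinate vector. It also always holds when $N\le3$.

**Theorem 4.1.** *Let $P\subset[0,q]^N$ be a simple anti-blocking polytope satisfying (A) or (B). Then evaluation is injective, and*
$$d(\mathsf{PC}_P)=\min_{m\in P^-}\ \prod_{i=1}^N(q-m_i).$$

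We prove a statement about polynomials that is better suited to induction. Take $f\ne0$ and $K$ as in Section 2, with all $b_j>0$. Put $a_i=\deg_{x_i}f$, and now call $i$ long if $a_i>(q+1)/2$.

A vector $m\in\mathbb N^N$ is *admissible* if it is coordinatewise at most some exponent of $f$, and $\langle w_j,m\rangle<b_j$ for all $j\in K$. The zero vector is admissible. Let $\delta_K(f)$ be the least value of $\pi$ on admissible vectors.

**Proposition 4.2.** *If all $a_i\le q$ and (A) or (B) holds, then $\omega_K(f)\ge\delta_K(f)$.*

*Proof.* We use induction on the sum of $N$, $\#K$ and the number of terms of $f$. Conditions (A) and (B) are preserved when we delete constraints, delete terms, or pass to a coefficient with respect to some of the variables. If $N=0$, both sides equal $1$. Assume $N\ge1$ and write $\delta=\delta_K(f)$.

**Step 1: every constraint is attained.** If $f_j=0$, deleting $j$ changes neither side. So we may assume that $f_j\ne0$, and hence $S_j\ne\emptyset$, for all $j$.

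**Step 2: every variable exhausts a constraint.** Say that $x_i$ *exhausts* $j$ if $a_iw_{j,i}=b_j$. Suppose that some variable, say $x_1$, exhausts no constraint. Its leading coefficient $h$ satisfies constraints with positive right-hand sides $b_j-a_1w_{j,1}$. By induction, $\omega_K(h)\ge\pi(m')$ for some $m'$ admissible for $h$. Then $(a_1,m')$ is admissible for $f$, and (4) concludes.

So we may assume that every variable exhausts a constraint. In particular, all $a_i\ge1$.

**Step 3: every index lying in two supports is long.** Suppose that the index $1$ lies in two supports and that $a=a_1\le(q+1)/2$. Let $x_1$ exhaust $j$, and take $k\ne j$ with $1\in S_k$. Let $h$ be the leading coefficient of $f$ in $x_1$, and let $K_0$ be the set of constraints not involving $x_1$.

The constraint $j$ on $h$ has right-hand side $0$, so $h_j=h$. By (4) and (2),
$$\omega_{K\setminus k}(f)\ge(q-a)\frac q{q-1}\,\omega_{K_0}(h).$$
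By induction, $\omega_{K_0}(h)\ge\pi(m')$ for some $m'$ admissible for $(h,K_0)$. The vector $(a-1,m')$ is admissible for $(f,K)$, because lowering the first coordinate makes every constraint outside $K_0$ strict. Thus $\delta\le(q-a+1)\pi(m')$. Since $a\le(q+1)/2$,
$$\omega_{K\setminus k}(f)\ge\frac q{q-1}\cdot\frac{q-a}{q-a+1}\,\delta\ge\frac q{q+1}\,\delta\ge\Big(1-\frac1q\Big)\delta.$$

We also have $\omega_{K\setminus k}(f_k)\ge(1-1/q)\delta$. If $f_k=f$, this is the inequality just proved. Otherwise $f_k$ is nonzero with fewer terms, and induction gives
$$\frac q{q-1}\,\omega_{K\setminus k}(f_k)=\omega_K(f_k)\ge\delta_K(f_k)\ge\delta.$$
Now (2) yields $\omega_K(f)\ge\delta$. So we may assume that every index lying in two supports is long.

**Step 4: removing the variables of one constraint.** Fix $j\in K$ and order $S_j$ so that $w_{j,i}$ is nondecreasing. Let $\mu\in\mathbb N^{S_j}$ be the lexicographically largest restriction to $S_j$ of an exponent of $f_j$. Suppose that some index $l$, removable for $\mu$ in the sense of Section 3, satisfies
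$$l\in S_k\quad\text{for every }k\in K\text{ with }\langle w_k,\mu\rangle=b_k.\tag{5}$$
We show that then $\omega_K(f)\ge\delta$.

View $f$ as a polynomial in the variables indexed by $S_j$, and let $h$ be the coefficient of $x^\mu$. Let $H$ be the homogenization of $h$ for the constraints $k\ne j$, with right-hand sides $b_k-\langle w_k,\mu\rangle$. It is the coefficient of $x^\mu Y_j^0$ in $F$.

Fix values of all variables other than $Y_j$ and the $x_i$ with $i\in S_j$, in such a way that $H\ne0$. Then $F$ becomes the homogenization of a polynomial of $w_j$-degree $b_j$ whose top part has leading exponent $\mu$. By (3) and Prop. 3.1, it is nonzero at $(q-1)\pi(\mu-e_l)$ points or more. Summing over these values gives
$$\omega_K(f)\ge\pi(\mu-e_l)\,\omega_{K\setminus j}(h)\ge\pi(\mu-e_l)\,\omega_{K_1}(h),$$
where $K_1=\{k:\langle w_k,\mu\rangle<b_k\}$.

By induction, $\omega_{K_1}(h)\ge\pi(m')$ for some $m'$ admissible for $(h,K_1)$. The vector $(\mu-e_l,m')$ lies below an exponent of $f$. It satisfies the constraints in $K_1$ strictly by the choice of $m'$, and the others strictly by (5). So it is admissible, and $\omega_K(f)\ge\delta$.

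It remains to find $j$ and $l$ satisfying (5). If $\mu$ is a multiple of $e_i$, then $l=i$ works. In particular:

$(*)$ *We are done if some $x_i$ exhausts $j$ and $w_{j,i}$ is the least nonzero entry of $w_j$.*

Indeed, placing $i$ first gives $\mu=a_ie_i$.

**Step 5: the choice under (A).** Let $p$ be the first long index, or any index if none is long. Let $x_p$ exhaust $j$. By $(*)$, we may assume that the least nonzero entry $w_{j,i}$ of $w_j$ is smaller than $w_{j,p}$. By (A), the index $i$ is not long. By Step 3 it lies in no other support, so by Step 2 the variable $x_i$ exhausts $j$. Now $(*)$ applies.

**Step 6: the choice under (B).** By Step 3, two supports that meet are nested or both have two elements.

Suppose first that some $x_i$ exhausts a constraint $j$ with $\#S_j\le2$. By $(*)$, we may assume that $S_j=\{l,i\}$ with $w_{j,l}<w_{j,i}$. If $\mu_l=0$, then $\mu$ is a multiple of $e_i$ and we are done. Otherwise $l$ is removable and $\mu_i<a_i$. If $l\notin S_k$, then $\langle w_k,\mu\rangle=\mu_iw_{k,i}<b_k$, because $a_iw_{k,i}\le b_k$ and $b_k>0$. So (5) holds.

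Suppose now that there is no such variable. Take $j$ with $S_j$ minimal for inclusion, and let $l$ be the last index with $\mu_l>0$. Assume that (5) fails for some $k$. Then $S_k$ meets $S_j$ without containing it, so by minimality the two are not nested. Hence both have two elements, and they share a single index $i$. It follows that $\mu_iw_{k,i}=b_k$. Thus $x_i$ exhausts $k$, a contradiction. ∎

*Proof of Th. 4.1.* Let $f\in L(P)$ be nonzero. An index that is long for $f$ is long for $P$, and every admissible vector lies in $P^-\subset[0,q-1]^N$. Lemma 2.1 and Prop. 4.2 give $\operatorname{wt}(f)\ge\delta_q(P)\ge1$. Corollary 2.2 gives the reverse inequality for the minimum distance. ∎

## 5. Picard number two over every finite field

**Theorem 5.1.** *Let $s,t,a\ge1$, $0\le c_1\le\dots\le c_t$ and $b>ac_t$ be integers, and let*
$$P=\{(m,m')\in\mathbb R^s_{\ge0}\times\mathbb R^t_{\ge0}:\ |m'|\le a,\ \ |m|+\langle c,m'\rangle\le b\}.$$
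*Then $d(\mathsf{PC}_P)=\delta_q(P)$ for every $q$.*

By Kleinschmidt's classification [8], every lattice polytope whose variety is smooth of Picard number two is lattice equivalent to one of these.

Let $\lambda_t(e)$ be the lexicographically largest vector in $\{0,\dots,q-1\}^t$ with sum at most $e$. Sørensen's theorem [14] (see also [15]) can be stated as follows. If $G$ is a form of degree $a\ge1$ in $t+1$ variables and $\|G\|>0$, then
$$\|G\|\ge(q-1)\,\pi(\lambda_t(a-1)).\tag{6}$$
We need a version that keeps track of a second grading. Put $c_0=0$.

**Lemma 5.2.** *Let $G(Y_0,\dots,Y_t)$ be a form of degree $a\ge1$ with $\|G\|>0$, whose exponents $\alpha$ satisfy $\langle c,\alpha\rangle\le\gamma$. Then $\|G\|\ge(q-1)\pi(m')$ for some $m'\in\{0,\dots,q-1\}^t$ with $|m'|\le a-1$ and $\langle c,m'\rangle\le\gamma$.*

*Proof.* We use induction on $t$, the case $t=0$ being clear. Let $\bar g$ be the reduction of $G(1,y_1,\dots,y_t)$ modulo the $y_i^q-y_i$. Its exponents $\mu$ satisfy $|\mu|\le a$ and $\langle c,\mu\rangle\le\gamma$.

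If $\bar g\neq0$ has degree less than $a$, take for $m'$ its lexicographic leading exponent. Iterating (4) gives $\|G\|\ge(q-1)\|\bar g\|\ge(q-1)\pi(m')$.

If $\bar g$ has an exponent $\mu$ with $|\mu|=a$, take $m'=\lambda_t(a-1)$ and use (6). Since $c$ is nonnegative and nondecreasing, $\langle c,m'\rangle\le\langle c,\mu\rangle\le\gamma$.

Finally, suppose that $\bar g=0$. Then $G$ vanishes wherever $Y_0\ne0$. Every monomial of $G(0,Y_1,\dots,Y_t)$ has an exponent at least $q$, since otherwise it would survive in $\bar g$. Lower one such exponent by $q-1$ in each monomial. We obtain a form $G'(Y_1,\dots,Y_t)$ of degree $a-q+1\ge1$ with $\|G'\|=\|G\|$. Its exponents satisfy
$$\sum_{i\geq1}(c_i-c_1)\alpha_i\le\gamma-c_1(q-1)-c_1(a-q+1)=\gamma-c_1a.$$
Induction gives $(m'_2,\dots,m'_t)$, with sum at most $a-q$ and $\sum_{i\ge2}(c_i-c_1)m'_i\le\gamma-c_1a$. Setting $m'_1=q-1$ leaves $\pi$ unchanged and gives the required vector. ∎

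*Proof of Th. 5.1.* Take $f\in L(P)$ of positive weight. After renaming the variables, its homogenization is
$$F=\sum_{|\alpha|=a}Y^\alpha H_\alpha(X_0,\dots,X_s),$$
where $H_\alpha$ is a form of degree $b-\langle c,\alpha\rangle\ge1$. By Lemma 2.1 and (3), $\operatorname{wt}(f)=\|F\|/(q-1)^2$.

Group the exponents $\alpha$ according to the function that $Y^\alpha$ defines on $\mathbb F_q^{t+1}$. Exponents in one class are congruent modulo $q-1$. In each class, choose a representative minimizing $\langle c,\alpha\rangle$. The degree of a nonconstant monomial can be raised by $q-1$ without changing its values. So, without changing the function $F$, we may assume that only representatives occur, each with $\|H_\alpha\|>0$.

Among these, choose $\alpha$ with $\gamma=\langle c,\alpha\rangle$ maximal. Distinct monomial functions are linearly independent, so $F(X,\cdot)$ is a nonzero function whenever $H_\alpha(X)\ne0$. Let $m'$ minimize $\pi$ among the vectors of $\{0,\dots,q-1\}^t$ with $|m'|\le a-1$ and $\langle c,m'\rangle\le\gamma$. Put $m=\lambda_s(b-\gamma-1)$. Lemma 5.2 and (6) give
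$$\|F\|\ge\|H_\alpha\|\,(q-1)\pi(m')\ge(q-1)^2\pi(m)\pi(m').$$
Since $(m,m')\in P^-$, we get $\operatorname{wt}(f)\ge\delta_q(P)$. Corollary 2.2 completes the proof. ∎

## 6. Examples

### 6.1. Comparison with the footprint bound

The triangle with vertices $(0,0),(1,0),(-2,3)$ is treated over $\mathbb F_4$ in [10, §6.1], where the distance $8$ is confirmed by computer. It is lattice equivalent to $\{m\ge0:3m_1+m_2\le3\}$. Theorem 4.1 gives $d=q(q-2)$ for all $q\ge3$. This includes characteristic $3$, which [10] excludes.

More generally, let $P=\{m\ge0:\sum v_im_i\le b\}$, where $v_1$ is the least weight and $b\le qv_1$. We obtain
$$d=\big(q-\lfloor(b-1)/v_1\rfloor\big)q^{N-1}.$$
This is the theorem of [11], which is thus the case $\#K=1$ of Theorem 4.1.

Take all $v_i=1$, and order the homogeneous variables as $X_0>\dots>X_N$. In a reduced monomial, only the last variable present can have exponent $q$ or more. So $X_0^b$ has at most $1+(q-b)(1+q+\dots+q^{N-1})$ reduced multiples in each degree. For every order and auxiliary polytope, the bound of [10] therefore falls short by at least $(b-1)(1+q+\dots+q^{N-2})$. For $b=q$ it gives $1$ instead of $q^{N-1}$; compare [12, Ex. 3.7].

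### 6.2. A family of Picard number $N+1$

Cut the cube $[0,a]^N$ by $|m|\le b$, where $2\le a\le q$, $a<b<Na$ and $a\nmid b$. The result is simple and satisfies (A). Write $\min\{b-1,N(a-1)\}=k(a-1)+r$ with $0\le r<a-1$. Moving a unit from a smaller coordinate to a larger one decreases $\pi$, so
$$d(\mathsf{PC}_P)=(q-a+1)^k\,(q-r)\,q^{N-k-1}.$$

### 6.3. Limits of the formula

Formula (1) does not hold for all $q$, even for triangles. Let $q\ge13$ be odd and $P=\{m\ge0:2m_1+3m_2\le3(q+1)\}$. The polynomial
$$f=x_2(x_2^q-x_2)-x_1^{(q-3)/2}x_2^2(x_1^q-x_1)\in L(P)$$
vanishes on $\mathbb F_q^2$. Its part on the outer edge defines the function $x_2^2\big(1-x_1^{(q-1)/2}\big)$. By Lemma 2.1, $\operatorname{wt}(f)=(q+1)/2$.

For $m\in P^-\cap[0,q-1]^2$, the positive integers $u=q-m_1$ and $v=q-m_2$ satisfy $2u+3v\ge2q-2$. Hence
$$\pi(m)=uv\ge u+v-1\ge\frac{2q-4}3>\frac{q+1}2,$$
and $d(\mathsf{PC}_P)<\delta_q(P)$.

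We expect Theorem 4.1 to hold without (A) or (B), but we have not proved this. A counterexample would need $N\ge4$ and $a\le q<2a-1$, where $a$ is the largest coordinate of a point of $P$. We also leave (1) open for polytopes that are not simple, where Lemma 2.1 does not apply.
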